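# Jacobi diagrams from wheels and two commuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every connected Jacobi diagram with at least one loop is a linear combination of differential operators applied to single wheels. The operators need only represent diagrams in two *commuting* variables. This reduces the orientation problem for rational Vassiliev invariants, in every loop order $g$, to a problem about two commuting variables in loop orders below $g$. As an illustration we solve the latter problem through four loops. The orientation problem itself is not settled here.

## 1 Introduction

### 1.1 The orientation problem

Bar-Natan, Le and Thurston [BLT] computed the Kontsevich integral of the unknot by treating Jacobi diagrams as invariant polynomials on a universal metrized Lie algebra. In this picture the wheel $\omega_n$ is the polynomial $\operatorname{tr}(\operatorname{ad}x)^n$, and diagrams act on one another as differential operators.

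For a general knot, a basic question remains open. Let $\mathcal P_{g,u}$ be the rational space of connected open Jacobi diagrams with $g$ loops and $u$ legs. Reversing a knot multiplies the $\mathcal P_{g,u}$ component of the logarithm of its Kontsevich integral by $(-1)^u$ [BN]. The *odd Vassiliev conjecture* says that $\mathcal P_{g,u}=0$ for odd $u$. It would imply that rational Vassiliev invariants fail to separate even prime unoriented knots [K1]. The conjecture is elementary for $g\le2$. Moskovich and Ohtsuki [MO] proved it for $g=3$, and Kuperberg [K2] for $g=4$.

### 1.2 Two elementary moves

Choose a cycle in a diagram, and call the edges that join it to anything other than a leg its *spokes*. We use two facts.

- Exchanging two neighbouring spokes changes the diagram by one whose cycle has fewer spokes.
- A leg on a spoke can be moved onto the cycle, again at the cost of terms with fewer spokes.

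Cut the spokes and give the resulting legs a new colour $y$, keeping the colour $x$ for the old legs. The first fact says that the cycle is a wheel to leading order. The second says that $[x,y]=0$ to leading order. This is a diagrammatic form of the calculation behind Harish-Chandra's radial part map [HC].

### 1.3 Main results

Let $\mathcal C_h^{a,b}$ be the space of connected diagrams with $h$ loops, $a$ legs coloured $x$ and $b$ legs coloured $y$, modulo $[x,y]=0$. For a two-coloured diagram $D$, let $\partial_D$ be the operator that glues the $y$-legs of $D$ to legs of its argument. Precise definitions are in Section 2.

**Generation Theorem.** *For each $(h,a,b)\ne(0,1,1)$ with $b\geq1$, choose diagrams whose classes span $\mathcal C_h^{a,b}$. For $g\ge1$, the space $\mathcal P_{g,u}$ is spanned by the elements*
$$\partial_{D_1\sqcup\dots\sqcup D_s}\,\omega_{2n},$$
*where $s\ge 0$, $n\geq 1$, and the $D_i$ are chosen diagrams of types $(h_i,a_i,b_i)$ satisfying*
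$$g=1+\sum_i(h_i+b_i-1),\qquad u=2n+\sum_i(a_i-b_i).$$

**Descent Theorem.** *Let $g\ge1$ and let $u$ be odd. Suppose that $\mathcal C_h^{a,b}=0$ whenever $a+b$ is odd, $a\le u$, $b\ge1$ and $h+b\le g$. Then $\mathcal P_{g,u}=0$.*

Thus any counterexample to the conjecture forces a nonzero odd diagram in two commuting variables with strictly fewer loops.

**Corollary.** *If $g\le5$ and $u$ is odd, then $\mathcal P_{g,u}=0$. The Kontsevich integrals of a knot and of its inverse therefore agree through five loops, in all degrees.*

The closest earlier work is [K2]. Commuting coloured legs and weight polynomials are taken from that paper. Its bridge lemma is a descent of the same kind for diagrams that have a bridge, whereas the Descent Theorem applies to all diagrams. The symmetry arguments of Section 4 follow [MO] and [K2], and one step uses Vogel's insertion argument [V].

These results fall short of the natural goal. We neither prove nor disprove the conjecture, and Section 5 explains why the descent does not close into an induction. The Corollary is included as an illustration, with no claim of priority.

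### 1.4 Plan of the paper

Section 2 fixes notation. Section 3 proves the two theorems. Section 4 treats two commuting variables through four loops and proves the Corollary. Section 5 describes the limit of the method.

## 2 Preliminaries on Jacobi diagrams

### 2.1 Coloured diagrams

All vector spaces are over $\mathbb Q$. A *diagram* is a finite uni-trivalent graph with a cyclic order at each trivalent vertex. Its univalent vertices, the *legs*, are coloured by a finite set $Y$. Let $\mathcal A(Y)$ be the span of diagrams modulo AS and IHX. Under disjoint union it is the symmetric algebra on its connected part. The *loop order* of a connected diagram is its first Betti number.

We use the following standard consequence of IHX [BN].

**Invariance.** If a new leg $*$ is attached in turn next to each leg of a diagram, with consistent vertex orientations, then the sum of the results is zero.

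The wheel $\omega_n$ is an $n$-gon with one leg at each vertex, all vertices being oriented alike. When its legs are numbered, we average over all numberings. Reflection reverses $n$ vertices, so $\omega_n=0$ for odd $n$.

### 2.2 Commuting legs

A *fork* is a trivalent vertex adjacent to two legs of different colours. Diagrams containing a fork span an ideal $\mathcal I\subset\mathcal A(Y)$. By IHX, legs on a common edge commute modulo $\mathcal I$.

Write $\mathcal C_h(Y)$ for the connected $h$-loop part of $\mathcal A(Y)/\mathcal I$. The quotient $\mathcal A(Y)/\mathcal I$ is the symmetric algebra on $\bigoplus_h\mathcal C_h(Y)$. The space $\mathcal C_h^{a,b}$ is the part of $\mathcal C_h(x,y)$ with $a$ legs coloured $x$ and $b$ legs coloured $y$. A diagram is *odd* if its total number of legs is odd.

### 2.3 Differential operators

For $D\in\mathcal A(x,y)$ and $E\in\mathcal A(x)$, let $\partial_DE$ be the sum over all ways of gluing all the $y$-legs of $D$ to distinct legs of $E$. If $D$ has no $x$-legs, this is the operator of [BLT].

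Call $D$ *admissible* if every component has a $y$-leg and no component is a strut with ends $x$ and $y$. The relations preserve admissibility. If $D$ is admissible with $\ell$ legs coloured $y$, and $k+\ell\geq1$, put
$$W_k(D)=\frac{k!}{(k+\ell)!}\,\partial_D\,\omega_{k+\ell}.$$
This is the average over all ways of arranging the $y$-legs of $D$ and $k$ further $x$-legs around a circle. It is a combination of connected diagrams.

### 2.4 Weight polynomials

This subsection is used only in Section 4. The *skeleton* of a connected diagram is the graph obtained by erasing its legs. A leg on an edge determines a class in the first cohomology of the skeleton. In particular, a leg on a bridge of the skeleton gives zero.

Let $|Y|=d$ and $h\geq2$. By [K2, Section 3], a linear functional on $\mathcal C_h(Y)$ with a fixed number of legs is the same thing as a family of homogeneous polynomials
$$w_\Gamma(\xi),\qquad \xi\in H^1(\Gamma;\mathbb Q^d).$$
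Here $\Gamma$ ranges over connected vertex-oriented trivalent graphs with $h$ loops. The family is natural under isomorphisms and satisfies AS and IHX. In an IHX relation, the three cohomology groups are identified by collapsing the middle edge. The degree in each of the $d$ coordinates counts the legs of that colour.

An odd functional satisfies $w_\Gamma(-\xi)=-w_\Gamma(\xi)$.

## 3 The Generation and Descent Theorems

### 3.1 The spoke filtration

Fix $g\ge1$ and $u$. A *spoke* of an embedded cycle is a half-edge that leaves the cycle and does not lead directly to a leg. A chord of the cycle therefore counts as two spokes.

Let $F_\ell\subset\mathcal P_{g,u}$ be the span of diagrams having an embedded cycle with at most $\ell$ spokes, and put $F_{-1}=0$. Since $g\geq 1$, this increasing filtration exhausts $\mathcal P_{g,u}$.

**Lemma 3.1.** *The space $F_\ell/F_{\ell-1}$ is spanned by the elements $W_k(D)$ of loop order $g$ with $u$ legs, where $D$ is admissible and has $\ell$ legs coloured $y$.*

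*Proof.* Take a diagram with a cycle having $\ell$ spokes and $k$ legs. We argue by induction on $k$. By AS we may orient the vertices of the cycle as in a wheel. Cutting the spokes and discarding the cycle with its $k$ legs leaves an admissible diagram $D$.

Exchange two neighbouring attachments on the cycle. By IHX, the difference between the two diagrams is one in which these attachments merge at a new vertex off the cycle.

- If both are legs, the difference is zero.
- If both are spokes, the difference lies in $F_{\ell-1}$.
- If one is a leg and the other is a spoke, the difference has a cycle with $\ell$ spokes and $k-1$ legs. The induction hypothesis applies to it.

Modulo these terms, all arrangements of the attachments agree. They therefore agree with their average $W_k(D)$. $\square$

### 3.2 Removing forks

**Lemma 3.2.** *If an admissible diagram $D$ has $\ell$ legs coloured $y$ and contains a fork, then $W_k(D)\in F_{\ell-1}$.*

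*Proof.* If the third edge of the fork ends in a leg, then two legs of the same colour meet at a vertex, and $D=0$ by AS.

Otherwise delete the fork with its two legs, and call the exposed end $*$. The resulting diagram $D'$ has $\ell-1$ legs coloured $y$.

Apply invariance to the symmetrized wheel with $k+\ell$ legs. In the resulting identity:

1. colour $k+1$ of the wheel's legs $x$;
2. glue its other $\ell-1$ legs to the $y$-legs of $D'$;
3. glue the new leg $*$ to the leg $*$ of $D'$.

There are $k+1$ terms in which $*$ is attached next to an $x$-leg. Each of them recreates the fork on a spoke and leaves $k$ legs on the wheel. Since the wheel is symmetrized, these terms all equal $\varepsilon W_k(D)$ for one sign $\varepsilon$.

In each of the other $\ell-1$ terms, $*$ is attached to an edge joining the wheel to $D'$. These diagrams are connected and their wheel has only $\ell-1$ spokes. Hence $(k+1)W_k(D)\in F_{\ell-1}$. $\square$

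### 3.3 Proofs of the theorems

*Proof of the Generation Theorem.* Admissibility is preserved by the relations. So a combination of admissible diagrams that lies in $\mathcal I$ is a combination of admissible diagrams with forks.

By Lemma 3.2, the class of $W_k(D)$ in $F_\ell/F_{\ell-1}$ thus depends only on the class of $D$ modulo $\mathcal I$. We may therefore replace every component of $D$ by a combination of the chosen diagrams. Lemma 3.1 and induction on $\ell$ show that the resulting elements span $\mathcal P_{g,u}$. Those with $k+\ell$ odd vanish, so we may write $k+\ell=2n$.

Attaching a connected $h_i$-loop diagram to a circle by $b_i$ edges adds $h_i+b_i-1$ loops. This gives the formula for $g$. Finally, $u=k+\sum a_i$ and $\ell=\sum b_i$, which gives the formula for $u$. $\square$

*Proof of the Descent Theorem.* In every space $\mathcal C_h^{a,b}$ that vanishes, choose the empty spanning set. Consider one of the resulting generators of $\mathcal P_{g,u}$.

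Since $u\equiv\sum(a_i+b_i)\pmod 2$, some $a_i+b_i$ is odd. All the numbers $h_j+b_j-1$ are nonnegative and their sum is $g-1$, so $h_i+b_i\le g$. Also $a_i\le u$ and $b_i\geq 1$. By hypothesis, no diagram of this type was chosen. Hence there are no generators, and $\mathcal P_{g,u}=0$. $\square$

## 4 Two commuting variables through four loops

The Corollary follows from the Descent Theorem and the next result, since $\mathcal P_{0,u}$ vanishes for $u\neq2$.

**Theorem 4.1.** *The odd part of $\mathcal C_h(x,y)$ vanishes for $h\le4$.*

For $h=0$, only struts survive, because every other tree has a vertex adjacent to two legs. For $h=1$, only wheels with commuting legs survive, and reflection kills the odd ones. For $h\geq2$ we use weight polynomials.

### 4.1 Two lemmas on weight polynomials

The *sign* of a graph automorphism is $-1$ raised to the number of vertex orientations it reverses. For an involution, it suffices to count the fixed vertices at which two half-edges are exchanged.

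**Lemma 4.2.** *Let $w$ be odd. Suppose that $w_\Gamma(\xi)$ depends only on the values of $\xi$ on certain cycles, and that an automorphism of sign $+1$ negates all these cycles. Then $w_\Gamma=0$.*

*Proof.* Naturality gives $w_\Gamma(-\xi)=w_\Gamma(\xi)$. $\square$

Let $\alpha$ be an embedded cycle of $\Gamma$ with at least two spokes. A *shortening* of $\alpha$ is a graph obtained by reordering its spokes and then merging two neighbouring spokes at a new vertex off the cycle. For an oriented edge $e$, let $[e]\in H^1(\Gamma;\mathbb Z)$ count passages through $e$.

**Lemma 4.3.** *If $w$ vanishes on all shortenings of $\alpha$, then for every spoke $e$ of $\alpha$,*
$$w_\Gamma\bigl(\xi+\xi(\alpha)[e]\bigr)=w_\Gamma(\xi).$$

*Proof.* Exchanging neighbouring spokes is an IHX move whose third term is a shortening. It therefore preserves $w$.

Move the foot of $e$ once around $\alpha$ by such exchanges. We return to $\Gamma$, but a cycle has gained one copy of $\pm\alpha$ for each passage through $e$. The induced map on cohomology is the stated one or its inverse. $\square$

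### 4.2 Two and three loops

Here the number $d$ of colours is arbitrary, and $w$ is odd.

At two loops, the skeleton is the theta graph or the dumbbell. Each has an involution of sign $+1$ that negates all cycles, so $w=0$.

There are five skeleta with three loops. Lemma 4.2 applies, with all cycles negated, to three of them:

- **The ring of two digons.** Exchange the two vertices of each digon, reversing each digon edge.
- **A theta graph joined by a bridge to a loop.** Exchange the two vertices of the theta graph, reversing its edges, and flip the loop.
- **The chain of three circles.** Reflect all three circles.

The fourth skeleton is a tripod with a loop at each end. Apply IHX along one arm. The other two terms have two bridges attached to a circle in the two possible orders. They are isomorphic by a map that is the identity on cohomology, and they cancel.

Only the tetrahedron $K_4$ remains. A shortening of any of its triangles has a digon, so $w$ vanishes on it. Three faces form a basis of $H_1(K_4;\mathbb Z)$. In this basis, Lemma 4.3 gives invariance of $w_{K_4}$ under all elementary matrices.

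Thus $w_{K_4}$ is a polynomial on $3\times d$ matrices that is invariant under $SL_3(\mathbb Z)$, and hence under $SL_3$ by Zariski density. By the first fundamental theorem of invariant theory, it is a polynomial in the $3\times3$ minors. We obtain:

**Lemma 4.4.** *The odd part of $\mathcal C_3(x,y)$ is zero. The odd part of $\mathcal C_3(x,y,z)$ with exactly one $z$-leg is spanned by elements that have one leg of each colour and are antisymmetric in these three legs.*

Indeed, in the second case every odd functional is a multiple of the determinant on $K_4$ and vanishes on the other skeleta.

### 4.3 Four loops: skeleta containing a loop edge

Consider an odd diagram in $\mathcal C_4(x,y)$ whose skeleton has a loop edge. We may assume that the bridge leading to this loop carries no legs.

Cut the bridge and call the new legs $z$. The diagram becomes $K\cup_zT$, where $T$ is the loop with its legs and $K$ has three loops. By reflection, we may assume that $T$ has an odd number of legs other than $z$. Then $K$ is odd, counting its leg $z$.

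The map $K\mapsto K\cup_zT$ is well defined modulo forks, because a fork involving $z$ becomes a leg on a bridge. By Lemma 4.4, we may therefore take $K$ to be a combination of three-legged diagrams that is antisymmetric in its legs.

We now use Vogel's argument [V] that such a $K$ can be moved from one vertex to another. In tensor notation put
$$f(a,b;c,d)=K([a,b],c,d).$$
This is antisymmetric in each pair of arguments, and invariance gives
$$f(a,b;c,d)+f(a,c;d,b)+f(a,d;b,c)=0.$$
As for the Riemann curvature tensor, these identities imply $f(a,b;c,d)=f(c,d;a,b)$.

Consequently $K$ may be exchanged with the adjacent trivalent vertex of $T$. After this exchange, its former place is occupied by an ordinary vertex adjacent to the legs $x$ and $y$. That vertex is a fork, so $K\cup_zT=0$.

### 4.4 Four loops: the remaining skeleta

Let $w$ be an odd functional on $\mathcal C_4(x,y)$. There are six connected trivalent graphs with six vertices and no loop edge. We treat them in order.

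We repeatedly use one observation. Suppose a polynomial in a vector $r\in\mathbb Q^2$ and other variables is invariant under $r\mapsto r+a$ and $r\mapsto r+b$, where $a,b\in\mathbb Q^2$ are two of the other variables. Then it is independent of $r$, because $\mathbb Za+\mathbb Zb$ is Zariski dense for generic $a,b$.

**1. Two theta graphs joined by a bridge.** Exchange the two vertices of each theta graph, reversing its edges. This negates all cycles and reverses the two ends of the bridge. Lemma 4.2 applies.

**2. A theta graph with digons inserted in two different edges.** Exchange the two vertices of the theta graph and the two vertices of each digon, reversing each digon edge. This negates all cycles and fixes no vertex. Lemma 4.2 applies.

**3. The ring of three digons.** Let $c_1,c_2,c_3$ be the values of $\xi$ on the digons, and let $r$ be its value on a cycle going around the ring.

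Shortening a digon produces a loop edge, so Lemma 4.3 gives invariance under $r\mapsto r+c_i$. Hence $w_\Gamma$ is independent of $r$. Exchanging the two edges of each digon has sign $+1$ and negates all the $c_i$. Lemma 4.2 applies.

**4. The tetrahedron with a digon inserted in an edge.** Number the vertices of the tetrahedron so that the digon lies in the edge $12$. Let $a,b,c$ be the values of $\xi$ on the triangles $134$ and $234$ and on the digon. Let $r$ be its value on a cycle through the digon and the vertices $1,2,3$.

A shortening of either triangle contains two digons, so it has already been treated. Lemma 4.3, applied to the spoke leading to the digon, gives invariance under $r\mapsto r+a$ and $r\mapsto r+b$. Hence $w_\Gamma$ depends only on $a,b,c$.

Now exchange the vertices $3$ and $4$, and also the two edges of the digon. This reverses four vertices and negates $a,b,c$. Lemma 4.2 applies.

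**5. The triangular prism.** Let $n_1,n_2$ be the values of $\xi$ on its triangles. Their shortenings contain a digon, so Lemma 4.3 gives invariance under $\xi\mapsto\xi+n_i[e]$ for each edge $e$ joining the triangles.

These classes $[e]$ span the annihilator of the two triangles in $H^1$. Hence $w_\Gamma$ depends only on $n_1,n_2$. A reflection exchanging two of the joining edges reverses two vertices and negates both triangles. Lemma 4.2 applies.

**6. The graph $K_{3,3}$.** The other two terms of an IHX relation along any edge each contain a triangle. They are among the graphs already treated.

Thus $w=0$. This proves Theorem 4.1, and with it the Corollary. $\square$

## 5 The limit of the method

To iterate the descent, one would apply Section 3 to diagrams that already have two commuting colours $x_1,x_2$. The wheel then carries both colours.

The invariance identity in Lemma 3.2 becomes a relation between terms containing $[x_1,y]$ and terms containing $[x_2,y]$. It no longer eliminates the two kinds of terms separately. The complement of the wheel therefore need not reduce to a diagram with commuting legs.

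In Section 4.4 we supplied the missing relation by sliding an edge around two independent cycles. We do not know how to arrange this in every loop order.
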